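\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed,hyperref}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Finding essential non-orientable surfaces in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which decides whether a compact orientable $3$-manifold contains a closed essential non-orientable surface, with no bound on its genus, and one which decides whether a knot has an essential non-orientable spanning surface. We also decide whether a closed hyperbolic $3$-manifold contains connected incompressible surfaces of arbitrarily large genus.

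These results follow from a general pumping theorem: above a computable size, every connected normal surface has a smaller connected Haken summand with the same number of sides and the same image in a given finite quotient of the fundamental group.
\end{abstract}

\section{Introduction}

Most algorithms which look for a surface in a triangulated $3$-manifold follow a plan due to Haken~\cite{Haken}. One puts the surface in normal form, writes it as a sum of fundamental surfaces, and shows that some summand is as good as the original. This is how Jaco and Oertel~\cite{JO} decide whether there is a two-sided incompressible surface. The plan works for quantities which are linear in the normal coordinates, like the Euler characteristic, and for properties which summands inherit, like incompressibility. The number of components and non-orientability are of neither kind.

Burton, de Mesmay and Wagner~\cite{BMW} met this obstacle when studying whether the non-orientable surface of a given Euler genus embeds in a given $3$-manifold. They proved that this problem is \NP-hard, and that it is in \NP\ for odd genus, where the Euler characteristic itself certifies non-orientability. Their method stops there, because a sum of orientable surfaces can be non-orientable.

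In this article we remove the obstacle in the setting where the genus is not prescribed, so that the Euler characteristic gives no help at all. A closed connected surface is \emph{essential} if it is $\pi_1$-injective and is not a sphere or a projective plane. The non-orientable counterpart of the problem of Jaco and Oertel is the following.

\begin{framed}
\textsc{Essential Non Orientable Surface}

\textbf{Input:} A triangulation of a compact orientable $3$-manifold $M$.

\textbf{Question:} Does $M$ contain a closed essential non-orientable surface?
\end{framed}

This question arises in the work of Dunfield, Garoufalidis and Rubinstein~\cite{DGR}, whose theorem on counting essential surfaces assumes that the answer is negative. They give a homological condition which suffices for this, and explain why least weight normal surfaces can miss the non-orientable ones~\cite[Section~4.13]{DGR}. The analogous question for knots also has a history. Ichihara, Ohtouge and Teragaito~\cite{IOT} asked which knots have an essential non-orientable spanning surface, Ozawa and Rubinstein~\cite{OR} conjectured that all prime non-torus knots do, and Dunfield~\cite{Dunfield} found a counterexample through an obstruction on boundary slopes. To our knowledge, neither question was known to be decidable.

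Connectedness causes similar trouble. The components of one given normal surface can be counted in polynomial time~\cite{AHT}, but little is known about which members of an infinite family are connected. This is singled out in~\cite{DGR} as the main difficulty in counting surfaces by genus; see Lee~\cite{Lee} for recent computations in particular manifolds.

\subparagraph*{Our results.} Our first result settles both existence questions.

\begin{theorem}\label{T:main}
The problem \textsc{Essential Non Orientable Surface} is decidable. So is the problem of whether a knot in $S^3$ has an essential non-orientable spanning surface.
\end{theorem}

Our second result concerns connected two-sided surfaces.

\begin{theorem}\label{T:two}
There are algorithms which decide:
\begin{enumerate}
\item[(a)] whether a closed orientable irreducible $3$-manifold $M$ contains a connected two-sided incompressible surface with a given class in $H_2(M;\Z_2)$ and a given image, up to conjugacy, in a given finite quotient of $\pi_1(M)$; in particular, whether it contains a separating one;
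\item[(b)] whether a closed orientable hyperbolic $3$-manifold contains connected two-sided incompressible surfaces of arbitrarily large genus;
\item[(c)] whether a hyperbolic knot in $S^3$ has incompressible Seifert surfaces of arbitrarily large genus.
\end{enumerate}
\end{theorem}

Both theorems come from a substitute for fundamental surfaces which applies to any triangulation. To state it, fix an integer $m\geq1$. For non-negative integers, write $x\equiv y$ if $x=y$, or if $x,y\geq m$ and $m$ divides $x-y$. For vectors, $\equiv$ and $\leq$ are taken coordinatewise, and $x<y$ means $x\leq y$ and $x\neq y$. The \emph{size} $|x|$ is the sum of the coordinates. We identify a normal surface with its vector of normal coordinates.

\begin{theorem}\label{T:pump}
Given a triangulated compact $3$-manifold $M$, a homomorphism $\varphi$ from $\pi_1(M)$ to a finite group and an integer $m\geq 1$, one can compute an integer $K$ with the following property. For every connected normal surface $S$ with $|S|>K$, there are connected normal surfaces $S^-$ and $S^+$ with
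\[S^-<S<S^+,\qquad S^-\equiv S\equiv S^+,\qquad |S|\leq K|S^-|,\]
which have the same number of sides as $S$, and whose fundamental groups have the same image under $\varphi$ as that of $S$, up to conjugacy.
\end{theorem}

The existence of a size above which $S^-$ can be found is a formality; the content of the theorem is that $K$ can be computed. We encode normal surfaces by isometries between intervals, as Agol, Hass and Thurston do~\cite{AHT}, and study a limit of counterexamples with ideas from Makanin's algorithm for word equations~\cite{Makanin} and from the Rips machine~\cite{BF,GLP}. The known theorems do not apply as they stand. A solution of a word equation labels the components of a graph consistently, whereas we need its vertices to be actually joined by paths. We therefore prove what we need, and indicate where each idea comes from.

Theorem~\ref{T:main} requires one more step. We cannot pump the non-orientable surface directly, so we pump the boundary of its neighborhood, and then prove that the result still bounds a twisted $I$-bundle.

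\section{Preliminaries}\label{S:prelim}

We assume familiarity with $3$-manifolds and normal surfaces, and refer to Hempel~\cite{Hempel} and Matveev~\cite{Matveev}. All $3$-manifolds are connected, and all surfaces are compact and properly embedded. In an orientable $3$-manifold, a connected surface $S$ is non-orientable exactly when it is \emphdef{one-sided}. Its regular neighborhood is then a twisted $I$-bundle, whose horizontal boundary is a connected two-sided surface, the \emphdef{double} of $S$. We use the word \emphdef{incompressible} only for two-sided surfaces without sphere or disk components. A one-sided surface is \emphdef{essential} if its double is incompressible and $\partial$-incompressible. For closed surfaces this agrees with the definition above. A \emphdef{spanning surface} for a knot is a connected surface in its exterior whose boundary is a single curve of integral slope.

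The relation $\equiv$ has finitely many classes and is compatible with addition. \emphdef{Dickson's lemma} says that an infinite set of non-negative integer vectors of the same dimension contains two vectors with $x<y$.

We use two tools from logic. The first is that \emphdef{Presburger arithmetic}, the first-order theory of $(\Z,+,<)$, is decidable; \emph{definable} always refers to this theory. The second is an \emphdef{ultrapower} ${}^*\Z$: its elements are sequences of integers, up to equality on a member of a fixed non-principal ultrafilter. By \L o\'s's theorem, a first-order statement holds in ${}^*\Z$ if and only if it holds for almost all terms of the sequences. The word \emph{finite} always has its ordinary meaning.

\section{Pumping connected normal surfaces}\label{S:pump}

In this section we prove Theorem~\ref{T:pump}.

\subsection{Band systems}

Fix a finite group $Q$. A \emphdef{band system} $\B$ consists of a line, divided by finitely many \emphdef{marks} (including its two ends) into \emphdef{gaps}, and of finitely many \emphdef{bands}. A band has a sign, a label in $Q$, and a first and a second \emphdef{base}, each a non-empty union of consecutive gaps. A \emphdef{solution} is a vector $w$ of positive integer lengths for the gaps such that the two bases of each band have the same length, its \emphdef{width}.

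A solution identifies the line with $[0,|w|]$, which is a union of unit \emphdef{cells}. Each band becomes an isometry from its first base to its second, a translation or a reflection according to its sign. Let $\Gamma(w)$ be the graph whose vertices are the cells, with an edge from each cell of the first base of each band to its image, carrying the label of the band. We call $w$ \emphdef{connected} if $\Gamma(w)$ is. Its \emphdef{type} is then the conjugacy class of the subgroup of $Q$ formed by the labels of the closed walks at a vertex. The disconnected solutions form one additional type.

\begin{proposition}\label{P:band}
Given $\B$ and $m$, one can compute $K$ such that for every connected solution $w$ with $|w|>K$, there are solutions $w^-,w^+$ of the same type as $w$ with
\begin{equation}\label{E:pump}
w^-<w<w^+,\qquad w^-\equiv w\equiv w^+,\qquad |w|\leq K|w^-|.
\end{equation}
\end{proposition}

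We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{T:pump}]
Given a normal surface $S$, take one gap for each disk type which occurs, its cells being the parallel disks of that type in their natural order. Take also one interval for each type of normal arc which occurs in a face, its cells being the arcs of that type. Seen from a tetrahedron on one side of the face, these arcs belong to a stack of triangles followed by a stack of quadrilaterals. Put a mark between the two stacks, and join each stack of disks to its arcs by a band. Place all these intervals on one line.

The resulting system depends only on the disk types which occur and on the relative position of the at most two marks in each interval of arcs. So finitely many systems arise. The solutions $w$ of each correspond bijectively to the normal surfaces giving rise to it, the non-zero normal coordinates are among the coordinates of $w$, and $|S|\leq|w|\leq5|S|$. The graph $\Gamma(w)$ is the incidence graph of the disks and arcs of $S$. It is connected if and only if $S$ is, and then its fundamental group surjects onto $\pi_1(S)$.

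Represent $\varphi$ by labels on the edges of the incidence graph of tetrahedra and faces, and label each band by the corresponding element together with its own sign. The type of $w$ now determines $\varphi(\pi_1(S))$ up to conjugacy. It also determines the number of sides, since $S$ is one-sided exactly when some closed walk has sign $-1$. Apply Proposition~\ref{P:band} to each system, and take five times the largest bound.
\end{proof}

\subsection{Certificates}

We describe two ways to certify that two solutions have the same type, and one way to certify that a solution is disconnected.

\subparagraph*{Reductions.} A \emphdef{loop} is a band of positive sign with equal bases. To \emphdef{cut} a band at an integer point interior to one of its bases is to mark this point and the corresponding point of the other base, and to replace the band by its two pieces, with the same sign and label. A \emphdef{consequence} of a set of bands is a band obtained from them, and from loops with trivial label, by repeatedly inverting, composing along a common base, and joining two pieces side by side (undoing a cut).

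The following \emphdef{moves} turn a system with a solution into another one.
\begin{enumerate}
\item Add a mark at an integer point, or cut a band.
\item Add or delete a band which is a consequence of the others.
\item \emphdef{Collapse} a base $A$ of a band $g$, provided that $g$ is not a loop and that the only other bases meeting the interior of $A$ are those of loops. To do so, cut the loops at the ends of $A$, copy the marks of $A$ to the other base of $g$, move the loops on $A$ there by conjugating with $g$, and remove $g$ and the interval $A$.
\end{enumerate}

Suppose that finitely many moves lead from $(\B,w)$ to $(\B',w')$. Each old gap is matched with a union of new gaps, so $w=Lw'$ for a non-negative integer matrix $L$ without zero rows or columns. We call $(\B',L)$ a \emphdef{reduction} of $\B$, or of $(\B,w)$.

The main property of a reduction is that \emph{for every solution $v$ of $\B'$, the vector $Lv$ is a solution of $\B$ of the same type as $v$}. Indeed, the first move does not change the graph. The second does not change the set of solutions, and adds or deletes edges whose ends are joined by another walk with the same label. The third contracts edges leading to vertices which, apart from loops, have degree one.

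Write $\|L\|$ for the sum of the entries of $L$. Since the matrix of a move has no zero row or column, $\|L\|$ never decreases along a sequence of moves, and it increases whenever a mark is added.

A system is \emphdef{split} if its gaps can be partitioned into two non-empty classes so that each band has both of its bases within a single class. All solutions of a split system are disconnected.

\subparagraph*{Periods.} Given a solution, the marks in the two bases of a band together divide it into \emphdef{strips}. Each strip joins a part of one gap to a part of one gap.

\begin{lemma}\label{L:period}
Let $Z$ be a set of gaps, $u_1,u_2$ integer vectors supported on $Z$, $R\in GL_2(\Z)$ and $t\geq1$. Let $v,v'$ be solutions and $\alpha,\beta,\alpha',\beta'$ positive integers such that $v'=v+\alpha u_1+\beta u_2$ and $R$ maps $(\alpha,\beta)$ to $(\alpha',\beta')$. Assume that:
\begin{enumerate}
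\item along each band, the marks of the two bases come in the same order, with the same coincidences, in $v$ and in $v'$;
\item each strip either has the same width in $v$ and $v'$, or joins two gaps of $Z$ and has width at least $\alpha$ in $v$ and at least $\alpha'$ in $v'$;
\item in $v$, each gap of $Z$ has length at least $\alpha+\beta$, and any two of its cells at distance $\alpha$ or $\beta$ are joined by a walk of length at most $t$ with trivial label; likewise for $v',\alpha',\beta'$.
\end{enumerate}
Then $v$ and $v'$ have the same type.
\end{lemma}

\begin{proof}
Let $d=\gcd(\alpha,\beta)=\gcd(\alpha',\beta')$. On $\alpha+\beta$ consecutive cells, the steps $+\alpha$ and $-\beta$ form a rotation whose orbits are the classes modulo $d$, as in the theorem of Fine and Wilf~\cite{FW}. So in both graphs, two cells of a gap of $Z$ whose distance is a multiple of $d$ are joined by a walk with trivial label. Identifying all such cells does not change the types. The two quotient graphs have the same vertices: $d$ for each gap of $Z$, and the cells of the other gaps.

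By the first assumption, the position of a strip within a gap is given by the same integer linear form for $v$ and $v'$, so it is unchanged modulo $d$. In a gap outside $Z$ it is unchanged, being a sum of unchanged widths. A strip of constant width thus gives the same edges in both quotients. Any other strip has width at least $d$, and gives in both the same bijection between two sets of $d$ vertices. The quotients therefore agree up to repeated edges.
\end{proof}

\subparagraph*{The algorithm.} We use the following \emphdef{certificates}.
\begin{enumerate}
\item[(C1)] For a reduction $(\B',L)$ with $\B'$ split, the set of all $Lv$, where $v$ is a solution of $\B'$.
\item[(C2)] For two reductions $(\B',L)$ and $(\B',L')$ to the same system, the set of all pairs $(Lv,L'v)$, where $v$ is a solution of $\B'$.
\item[(C3)] For a reduction $(\B',L)$ and data $Z,u_1,u_2,R,t$, the set of all pairs $(Lv,Lv')$, where $v,v'$ are solutions of $\B'$ as in Lemma~\ref{L:period} for some $\alpha,\beta,\alpha',\beta'$.
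\end{enumerate}
The solutions in (C1) are disconnected, and the pairs in (C2) and (C3) consist of solutions of the same type. Every certificate is definable; for (C3), this is because the length of the walks is bounded. We can list all reductions by trying all sequences of moves on all solutions, so we can list all certificates.

Call a solution $w$ \emphdef{$K$-certified} if it belongs to one of the first $K$ certificates, or if there are $w^\pm$ satisfying~\eqref{E:pump} such that $(w,w^-)$ and $(w,w^+)$ each belong to one of them. For $K=1,2,\dots$, the algorithm tests the Presburger sentence ``every solution with $|w|>K$ is $K$-certified'', and outputs the first $K$ for which it holds. To prove Proposition~\ref{P:band}, it remains to show that it halts.

\subparagraph*{Outline of the proof of termination.} Suppose it does not. For each $K$, pick a solution of size greater than $K$ which is not $K$-certified. This sequence defines a solution $w$ with coordinates in ${}^*\Z$ and with $|w|$ infinite. We fix $w$ for the rest of the section. It is not $K$-certified for any finite $K$, and we will contradict this. Moves make sense for $w$, and a finite sequence of them yields a reduction of $\B$, since the same moves apply to almost all terms of the sequence.

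The \emphdef{shadow} $x^\circ$ of a position or length $x$ is the real number infinitely close to $x/|w|$. A length is \emphdef{negligible} if its shadow is zero. An interval, strip or band is \emphdef{wide} if its length or width is not negligible. A \emphdef{word} is a finite composition of bands and their inverses. It is an isometry defined on an interval, and it has a label. We say that $w$ is \emphdef{periodic} if there is a wide interval $J$ such that, for every real $\varepsilon>0$, some word is defined on all of $J$ and translates it by an amount $\alpha$ with $0<|\alpha|<\varepsilon|w|$.

If $w$ is periodic, we spread the short periods of $J$ to all the gaps which communicate with it, and obtain certificates (C3). If it is not, we discard redundant bands until $\Gamma(w)$ has hardly more edges than vertices, loops aside. Such a system can be unzipped indefinitely while its complexity stays bounded, and the pigeonhole principle gives certificates (C2). In the language of the Rips machine, the first case corresponds to simplicial and toral components, and the second to thin and surface components.

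\subsection{Proof of termination: the periodic case}

The shadows of the wide bands are isometries between subintervals of $[0,1]$. The next lemma is a form of Imanishi's theorem on such systems (see~\cite{GLP}), in which we need to control the endpoints. Fix a non-degenerate interval $J^\circ\subseteq[0,1]$. Call a non-degenerate closed interval \emph{good} if it is a finite union of non-degenerate intervals, each mapped into $J^\circ$ by the shadow of a word.

\begin{lemma}\label{L:cover}
The union $U$ of all good intervals is a finite union of good intervals. The restriction $\mu$ of Lebesgue measure to $U$ is invariant under the shadows of the bands.
\end{lemma}

\begin{proof}
A \emph{germ} is a point together with one of its two sides. It is good if it is a germ of a good interval. Subintervals of good intervals are good, and so are their images under bands and inverses of bands.

Choose $\delta>0$, smaller than the length of $J^\circ$ and of every wide base, so that whenever the inward germ at an end of a wide base is good, so is the interval of length $\delta$ at that end. We claim that every good germ lies in a good interval of length $\delta$. This is true in $J^\circ$. Suppose that a germ lies in such an interval $I$ and in a base $A$. If $I\not\subseteq A$, then $I\cap A$ is contained in the good interval of length $\delta$ at an end of $A$. In either case, the germ lies in a good interval of length $\delta$ inside $A$, and the claim passes to its image. It follows for all good germs by induction on the length of a word.

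Hence the union $O$ of the interiors of good intervals has finitely many components. Call a germ \emph{exceptional} if it is not good, but all points close enough to it on its side are in $O$. Exceptional germs lie at the ends of components of $O$, so there are finitely many, and bands and their inverses map exceptional germs to exceptional germs. For small $\varepsilon$, the open intervals of length $\varepsilon$ adjacent to these germs are each inside or outside any given base, and are disjoint from $J^\circ$. Their union is therefore invariant and contains no good interval, although it lies in $O$. So there are no exceptional germs. By compactness, the closure of each component of $O$ is good. The invariance of $\mu$ follows from that of good germs.
\end{proof}

\begin{proposition}\label{P:periodic}
If $w$ is periodic, then it is $K$-certified for some finite $K$.
\end{proposition}

\begin{proof}
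Replace $J$ by its middle third and each translating word by its power $\pm|Q|$. These words now have trivial label and translate by positive amounts.

Apply Lemma~\ref{L:cover} to the shadow of $J$. It gives finitely many wide intervals, each mapped into $J$ by a word, whose shadows have union $U$. Add marks at their ends and at the ends of $J$. This is a reduction, and we keep the name $w$ for the new solution. Let $Z$ be the set of wide gaps contained in one of these intervals. Let $\omega$ be the real vector listing the $\mu$-measures of the shadows of the gaps. It is positive on $Z$ and zero elsewhere. Let $V\subseteq\R^Z$ be the smallest rational subspace containing $\omega$. An integer linear form which vanishes at $\omega$ vanishes on $V$.

We choose two translating words, with translation lengths $\alpha$ and $\beta$. If some translation length is negligible, we take it for both. Otherwise, the shadows of the translation lengths are arbitrarily small positive elements of the group generated by the shadows of the gap lengths. This group is finitely generated, so its subgroups of rank one are discrete. We can therefore choose $\alpha^\circ/\beta^\circ$ irrational, with $\alpha$ and $\beta$ less than one eighth of the length of every wide gap and of the width of every wide strip.

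Consider the following finite set of points: the marks, their images under bands and inverses of bands, the successive images of the ends of each gap of $Z$ along a word taking it into $J$, and the successive images of the ends of $J$ along the two translating words. The position of each point is $p(w)$ for an integer linear form $p$, computed by following the word. Since $\mu$ is invariant, induction on the word gives
\[p(\omega)=\mu\bigl([0,p(w)^\circ]\bigr).\]
So if the interval between the shadows of two of these points has $\mu$-measure zero, the difference of their forms vanishes on $V$.

Now add to $w$ a vector $\Delta=\alpha u_1+\beta u_2$, where $u_1,u_2\in V$ have coordinates in $m\Z$ and the shadow $\Delta^\circ$ is small enough. Distances of $\mu$-measure zero, which include all negligible ones, do not change. The other distances change by a factor between $1/2$ and $2$. Thus our points keep their order and their coincidences. In particular $w+\Delta$ is a solution, and the first assumption of Lemma~\ref{L:period} holds. The two words still translate $J$, by amounts $\alpha'\leq2\alpha$ and $\beta'\leq2\beta$. A strip whose width changes has positive $\mu$-measure, so it is wide and joins two gaps of $Z$; this gives the second assumption. For the third, map the gap into $J$, translate, and map back. Also $w+\Delta\equiv w$, since only infinite coordinates change.

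It remains to find such vectors $\Delta$, one positive and one negative on $Z$, for which $(\alpha',\beta')$ is the image of $(\alpha,\beta)$ under some $R\in GL_2(\Z)$. The linear forms computing the two translation lengths define a rational map $\pi:V\to\R^2$. Since $J^\circ\subseteq U$, we have $\pi(\omega)=(\alpha^\circ,\beta^\circ)$.

If $\alpha$ is negligible, then $\pi=0$. Take an integer vector $u\in V$ which is positive on $Z$, and set $\Delta=\pm m\alpha u$ and $R=I$.

Otherwise, $\pi$ is onto, because its image is a rational subspace containing a vector of irrational slope. Choose a rational right inverse $\iota$, and an integer $q\geq1$ such that $\iota(q\Z^2)$ has coordinates in $m\Z$. Let
\[\Delta=\iota\bigl((R-I)(\alpha,\beta)\bigr)+\alpha k_1+\beta k_2,\]
where $R\in SL_2(\Z)$ is congruent to $I$ modulo $q$, and $k_1,k_2\in\ker\pi$ have coordinates in $m\Z$. Then $\Delta$ has the required form and $(\alpha',\beta')=R(\alpha,\beta)$. By Hedlund's theorem on horocycles~\cite{Hedlund}, the orbit of a vector of irrational slope under a subgroup of finite index of $SL_2(\Z)$ is dense in $\R^2$. Moreover $\alpha^\circ\Z+\beta^\circ\Z$ is dense in $\R$. So the shadows $\Delta^\circ$ are dense in $V$, and we can choose them close to $\eta\omega$ and to $-\eta\omega$ for a small $\eta>0$.

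In both cases we obtain two certificates (C3) satisfying~\eqref{E:pump}.
\end{proof}

\subsection{Proof of termination: the aperiodic case}

We now assume that $w$ is not periodic.

\subparagraph*{Discarding redundant bands.} A \emphdef{pairing} is the restriction of a word to an interval with integer ends. Its bases are its domain and its image, and we allow ourselves to replace it by its inverse. Two finite families of pairings are \emphdef{equivalent} if each member of either can be cut into finitely many pieces which agree, as isometries, with compositions of members of the other and their inverses. The empty composition is allowed, and labels are ignored for the moment.

A \emphdef{mirror} is a wide reflection whose two bases have the same shadow. We regard it as having a single base. The \emphdef{cost} of a pairing is the shadow of its width, halved for a mirror. The process in the next proof is a variant of those of Makanin and of Agol, Hass and Thurston.

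\begin{lemma}\label{L:cost}
A finite family of pairings whose wide bases have their shadows in $[0,\rho]$ is equivalent to a family of total cost at most $\rho$.
\end{lemma}

\begin{proof}
Pieces of negligible width can be cut off and set aside at no cost. We do this without mention, so that equalities and inclusions between shadows of bases may be treated as exact. All positions below are shadows.

We use induction on the number of wide bases, the case of none being trivial. Since $w$ is not periodic, a wide translation by a negligible amount is the identity, and can be discarded. For the same reason two mirrors with the same base agree, and one can be discarded.

Initially all wide pairings are \emph{live}. We proceed in rounds. Let $r$ be the largest right end of a live base. Among the live bases ending at $r$, choose a longest one $A$, not that of a mirror if possible. Its pairing $g$, taken with domain $A$, is the \emph{carrier}.

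First, \emph{slide} every other live base $B$ ending at $r$ to $g(B)$, by composing its pairing with $g$, or by conjugating it if it is a mirror. If $g$ is a translation, $B$ moves left by the translation length. If $g$ is a reflection, let $[p,r]$ be its \emph{span}, the convex hull of its bases. Then $B=[r-b,r]$ goes to $[p,p+b]$, and moves left by $r-p-b$, which is positive by the choice of $A$.

Second, let $r'<r$ be the largest of the following: the right ends of the bases of the other live pairings; the left end of $A$, or its midpoint if $g$ is a mirror; and the right end of the other base of $g$, if $g$ is a reflection but not a mirror. Cut off the restriction of $g$ to $[r',r]$ and \emph{retire} it. Of a mirror, we keep live only the symmetric middle part. The retired piece has cost $r-r'$.

These operations preserve the equivalence class. Denote by $r_t$ the value of $r$ in round $t$. The pieces retired before round $t$ have total cost at most $\rho-r_t$. So if the number of live bases ever drops, we conclude by applying the induction hypothesis to the live pairings. Assume that it never does. Then the total cost is constant, the carrier survives each round, and $r'=r_{t+1}$ is the right end of a base of another pairing. Hence every round after the first contains a slide. Right ends never increase, so the distances by which bases are slid tend to $0$.

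Let $r_\infty=\lim r_t$ and let $a_t$ be the length of $A$ in round $t$. What remains of $A$ ends at $r_{t+1}$, so $a_{t+1}\geq a_t-2(r_t-r_{t+1})$. Thus $a_t-2r_t$ is non-decreasing, and $a_t$ has a limit $a$.

We claim that $a=0$. Suppose not, and let $J$ be an interval with shadow $[r_\infty-2a/3,\,r_\infty-a/3]$. All late carriers are defined on $J$. If infinitely many were translations, $w$ would be periodic. So all late carriers are reflections. As the sliding distances tend to $0$, their spans tend to $[r_\infty-a,r_\infty]$.

The carrier must change infinitely often. Otherwise $p$ would eventually increase in every round, so that a base which has been slid to $[p,p+b]$ would never again be contained in $A$, and the slides would stop. Let $g\neq g'$ be the carriers in two consecutive late rounds, so that $g'$ slides a base of $g$. The two reflections have different centers: if not, either this slide turns $g$ into the identity, or $g$ and $g'$ are mirrors with the same base, and in both cases the number of bases drops. So $g'g$ is defined on $J$ and translates it by a non-zero amount, which tends to $0$. Again $w$ is periodic. This proves the claim.

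The pairings which take part in infinitely many rounds therefore have widths tending to $0$. From some round on, the other live pairings are not modified and lie in $[0,r_\infty]$. From then on, the cost of the former together with the retired pieces is constant, and passing to the limit shows that it is at most $\rho-r_\infty$. Stop at such a round. The other live pairings have fewer bases than the family we started with, so by induction they are equivalent to a family of cost at most $r_\infty$.
\end{proof}

The \emphdef{excess} of a solution is the total width of the bands which are not loops, minus the length of the line.

\begin{lemma}\label{L:excess}
Finitely many moves, none of them a collapse, take $w$ to a solution whose excess is negative or negligible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:cost} to the bands of $\B$, with $\rho=1$, and replace each mirror by its restriction to half of its base. We get an equivalent family whose total width has shadow at most $1$.

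Each member of this family is the restriction of a word. After cutting the bands at the ends of the successive images of its domain, it is a consequence of the bands, and we add it with the label of the word. Conversely, after further cuts, each piece of an old band agrees as an isometry with a consequence of the new bands. The piece followed by the inverse of this consequence is a loop. We add this loop, and can then delete the piece.
\end{proof}

\subparagraph*{Unzipping.} The next lemma follows the analysis of thin and surface components in the Rips machine.

\begin{lemma}\label{L:unzip}
Either $(\B,w)$ has a split reduction, or it has reductions $(\B',L)$ with $\|L\|$ arbitrarily large and with $\B'$ in a fixed finite set of systems.
\end{lemma}

\begin{proof}
Assume that no reduction is split, and start from the solution given by Lemma~\ref{L:excess}. We keep the loops cut into single gaps and delete duplicates, so that there are at most $|Q|$ of them on each gap. In the rest of the proof, ``band'' and ``base'' exclude loops. Every gap is covered by a base, as otherwise the system is split, possibly after adding a mark.

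Divide the line into \emph{segments} at the marks which are interior to no base. Let $b$, $n$ and $s$ be the numbers of bands, gaps and segments. We use three operations.
\begin{itemize}
\item \emph{Unzip} at a mark interior to exactly one base, by cutting that band there. This raises $b$ by one, $n$ by at most one, and $s$ by at least one.
\item \emph{Collapse} a segment which contains only one base.
\item \emph{Fuse} along a segment which contains only two bases, both equal to it and belonging to different bands: replace one of the bands by their composition, and collapse the segment.
\end{itemize}
The last two lower $b$ and $n$ by at least one, and $s$ by at most one. So no operation increases $b-s$ or $n-s$. No operation increases the excess, and each keeps at least half of the length of the line.

If a segment contains only two bases, of different bands, we can unzip at the ends of their intersection, collapse the overhanging parts, and fuse. This lowers $b$. Repeating this, and collapsing the segments with one base, we reach after finitely many steps a \emph{tidy} system, where neither is possible. A segment containing only the two bases of one band is the whole line, since the system is not split. So in a tidy system, either $s=1$, or $3s\leq2b$, that is, $s\leq2(b-s)$. Therefore bounds on $b-s$ and $n-s$ leave only finitely many tidy systems.

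Make the system tidy. As long as some gap is covered by only one base, unzip at its ends where necessary, collapse it, and make the system tidy again. If this goes on forever, then infinitely many marks are added, since each collapse lowers $n$. So $\|L\|$ tends to infinity and we are done.

Otherwise, we reach a system in which every gap is covered at least twice. Its line is still wide. The gaps covered three times or more have total length at most twice the excess, which is negligible. Call an integer point \emph{regular} if it is not a mark and lies in exactly two bases. The number of other integer points is negligible. The bands define a graph of bounded degree on the integer points, in which the regular points have degree two. So for every finite $t$, there is a point $x_0$ such that all points within distance $t$ of it in this graph are regular.

The component of $x_0$ is not a finite cycle of regular points. If it were, the cells adjacent to these points would be a finite union of components of $\Gamma$, and cutting the bands at the ends of these cells would give a split system. Hence there is a path $x_0,x_1,\dots,x_t$ of distinct regular points. Cut at $x_0$ the band leading to $x_1$. This raises $b-s$ and $n-s$ by at most two, and makes $x_1$ a mark interior to exactly one base. Unzip successively at $x_1,\dots,x_{t-1}$, and make the system tidy. The result lies in a finite set independent of $t$, and $\|L\|\geq t$.
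\end{proof}

\subparagraph*{Wrapping up the proof.}

\begin{proof}[Proof of Proposition~\ref{P:band}]
We must show that $w$ is $K$-certified for some finite $K$. If $w$ is periodic, this is Proposition~\ref{P:periodic}. If $(\B,w)$ has a split reduction, then $w$ belongs to a certificate (C1).

Otherwise, Lemma~\ref{L:unzip} gives infinitely many reductions $(\B',L_i)$ to one system, with distinct matrices, and solutions $w_i$ of $\B'$ with $w=L_iw_i$. We may assume that all the $w_i$ are equivalent under $\equiv$. By Dickson's lemma, $L_i<L_j$ for some $i$ and $j$. Put
\[w^-=L_iw_j,\qquad w^+=L_jw_i.\]
The pairs $(w,w^-)=(L_jw_j,L_iw_j)$ and $(w,w^+)=(L_iw_i,L_jw_i)$ belong to certificates (C2). Solutions have positive coordinates, so $w^-<w<w^+$. From $w_i\equiv w_j$ we get $w^\pm\equiv w$. Finally, $|w|\leq\|L_j\|\,|w_j|\leq\|L_j\|\,|w^-|$.
\end{proof}

\section{Algorithms to find essential surfaces}\label{S:algo}

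In this section we prove Theorems~\ref{T:main} and~\ref{T:two}.

\subsection{Background on least weight surfaces}

Let $M$ be a triangulated compact orientable $3$-manifold which is irreducible and $\partial$-irreducible. The \emphdef{weight} of a surface is its number of intersections with the edges. An incompressible and $\partial$-incompressible surface is isotopic to a normal surface of \emphdef{least weight} in its isotopy class. Both kinds of incompressibility can be tested algorithmically, and one can test whether a given surface is the horizontal boundary of a twisted $I$-bundle~\cite{JT,Matveev}. The following theorem goes back to Jaco and Oertel~\cite{JO}.

\begin{theorem}[{\cite[Theorem~6.5]{JT}, see also~\cite{Tollefson,JRS}}]\label{T:carrier}
Let $F$ be a connected, two-sided, incompressible and $\partial$-incompressible normal surface of least weight. Then every two-sided normal surface which uses only disk types occurring in $F$ is incompressible and $\partial$-incompressible. If $M$ is a knot exterior and $F$ is not boundary parallel, then no such surface is a boundary parallel torus.
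\end{theorem}

For the exterior of a non-trivial knot, we use a triangulation with one vertex on the boundary. Jaco and Sedgwick~\cite[Section~3]{JS} show that each slope then has a unique normal representative, and that the slopes bounding normal surfaces lie in a finite computable set. We choose $m$ even, and larger than the number of normal arcs in two parallel curves of any of these slopes. If $\partial F$ consists of one or two essential curves and $F'\equiv F$, then $\partial F'=\partial F$, because the coordinates of the disk types meeting $\partial M$ are less than $m$. When we look for closed surfaces, we take $m=2$.

\subsection{Two-sided surfaces}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $K$ be given by Theorem~\ref{T:pump}. For (a), suppose that there is a surface as required, and take it normal and of least weight. Passing repeatedly from $S$ to $S^-$ gives a connected two-sided normal surface of size at most $K$, with the same disk types, the same class modulo $2$, and the same image in the finite quotient. It is incompressible by Theorem~\ref{T:carrier}. So it suffices to inspect the normal surfaces of size at most $K$.

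For (b) and (c), call a \emph{candidate} a connected two-sided incompressible normal surface, which in (c) must be a Seifert surface. Let $c$ be the largest size of a fundamental surface. Every normal surface satisfies $-\chi(S)\leq3|S|$. If $S$ uses only disk types of a least weight candidate, then by Theorem~\ref{T:carrier} and hyperbolicity each of its fundamental summands (or its double) has negative Euler characteristic, so $|S|\leq-c\chi(S)$. We claim that the genus of the candidates is unbounded if and only if some candidate satisfies
\[-\chi(S)>3K\qquad\text{and}\qquad|S|\leq3cK^2,\]
which is a finite check.

If such a candidate exists, its least weight representative has size greater than $K$. Passing repeatedly from $S$ to $S^+$ gives candidates with the same disk types and of unbounded size, hence of unbounded genus. Conversely, if the genus is unbounded, there is a least weight candidate of size greater than $3cK$. Passing from $S$ to $S^-$ divides the size by at most $K$, so we reach a candidate with the same disk types and $3cK<|S|\leq3cK^2$. It satisfies $-\chi(S)>3K$.
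\end{proof}

\subsection{One-sided surfaces}

Theorem~\ref{T:carrier} does not apply to a least weight one-sided surface, as its double need not have least weight. We therefore minimize the weight of the double, and use the following proposition.

\begin{proposition}\label{P:bundle}
Let $F$ be a least weight normal surface isotopic to the double of a connected essential one-sided surface, which is either closed or a spanning surface for a knot. Let $F'$ be a connected two-sided normal surface with $F'\equiv F$. Then $F'$ is also the double of an essential one-sided surface, respectively closed or spanning.
\end{proposition}

We first show how it implies Theorem~\ref{T:main}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
A closed essential surface meets any sphere or properly embedded disk in curves which are trivial on the surface, so surgery gives an essential copy of it which is disjoint from them. Using the algorithms of~\cite{JT}, we can thus cut $M$ along spheres and disks, cap off with balls, discard the copies of $S^2\times S^1$, and treat each remaining piece separately. An essential surface in a piece is essential in $M$. So we may assume that $M$ is irreducible and $\partial$-irreducible. For a knot, this only excludes the unknot, for which the answer is negative.

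Compute $K$ from Theorem~\ref{T:pump}. If a surface as required exists, let $F$ be a least weight normal representative of its double. Repeated use of Theorem~\ref{T:pump} gives a connected two-sided $F'\equiv F$ with $|F'|\leq K$, to which Proposition~\ref{P:bundle} applies. So it suffices to test, for each normal surface of size at most $K$, whether it is the double of a surface as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bundle}]
By Theorem~\ref{T:carrier}, $F'$ is incompressible and $\partial$-incompressible. Let $W$ be the twisted $I$-bundle cut off by $F$.

\textbf{First step: the two complements.} Cut $M$ along $F$. Consider the cells lying between two consecutive points of $F$ on an edge, between two consecutive normal arcs of the same type, or between two consecutive normal disks of the same type. A regular neighborhood $P$ of their union is an $I$-bundle with horizontal boundary in $F$, the \emph{parallelity bundle} of Lackenby~\cite{Lackenby}. Each component of $P$ has a fiber which is a segment of an edge. Let $G$ be the closure of the complement of $P$. It meets $P$ in vertical annuli and rectangles which are disjoint from the edges.

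The manifold $G$ is assembled from the remaining cells. Together with its horizontal boundary, its frontier and its position in $M$, it depends only on which disk types occur. So cutting along $F'$ gives the same $G$, with another $I$-bundle $P'$. The coordinates of $F$ and $F'$ agree modulo $2$. Hence $F'$ separates $M$, and one of its sides $W'$ contains the same components of $G$ as $W$. In the closed case, $W'$ is thus disjoint from $\partial M$.

Let $\wt W$ and $\wt W'$ be components of the preimages of $W$ and $W'$ in the universal cover $\wt M$. The space $\wt M$ is contractible. By incompressibility, $\wt W$, $\wt W'$ and all lifts of $F$ and $F'$ are simply connected. Exactly two lifts of $F$ bound $\wt W$. We will show that at most two lifts of $F'$ bound $\wt W'$.

In either space, call \emph{pieces} the components of the preimages of $G$ and of the parallelity bundle, and \emph{walls} the components of their common frontier. Each wall separates. A wall is an $I$-bundle over a circle, a line or an arc, and we call it \emph{small} in the first case and \emph{large} in the others. A \emph{sheet} of a piece is a component of its horizontal boundary. It is \emph{large} if it is non-compact or meets $\partial\wt M$.

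In a lift of $F$ or $F'$, the boundary circles of the small walls bound disks. These are lifts of finitely many disks in the compact surface, so each lies in a maximal one, and the maximal ones are disjoint. Their complement is connected and non-compact, and the large walls divide it into the large sheets. In particular, every lift contains a large sheet.

\textbf{Second step: every large wall of $\wt W$ meets both lifts of $F$.} This is the argument of Floyd and Oertel~\cite{FO} against monogons. A wall over a line covers an incompressible annulus $A$ in the $I$-bundle $W$, with boundary in $F$. Such an annulus is isotopic to a vertical one, or is parallel into $F$ across a solid torus (see~\cite{Johannson}). In the first case we are done. In the second, the solid torus either contains the component of $P$ adjacent to $A$, or can be enlarged by pushing $A$ into that component across a fiber lying on an edge. So we may assume that it contains a segment of an edge, while $A$ is disjoint from the edges. Isotoping $F$ across the solid torus onto $A$ then lowers its weight, a contradiction.

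Walls over arcs only occur for knots. A vertical side of such a wall projects to an arc parallel to a segment of a boundary edge in the annulus $W\cap\partial M$. Essential normal curves in a one-vertex torus can be straightened, so this segment crosses the annulus. It is therefore isotopic to a fiber of $W$, and its lifts join the two lifts of $F$.

\textbf{Third step: every piece of $\wt W'$ has at most two large sheets, and each of its large walls meets all of them.} This is clear for pieces of the $I$-bundle $P'$. The other pieces are copies of pieces of $\wt W$ coming from $G$, so let $X$ be one of those.

Suppose that two large sheets of $X$ lie in the same lift of $F$. Join them by a path in this lift which avoids the disks of the first step. Whenever the path leaves $X$, it does so through a large wall, and it must return through the same wall, since walls separate. By the second step this wall meets the lift in a single curve, so the path returns to the sheet which it left. Thus the two sheets coincide. So $X$ has at most one large sheet in each of the two lifts, and by the second step each of its large walls meets both.

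\textbf{Conclusion.} A small wall of $\wt W'$, together with the two disks bounded by its boundary circles in lifts of $F'$, is a $2$-cycle modulo $2$ in the interior of $\wt M$. It bounds a compact region disjoint from $\partial\wt M$, which lies locally on one side of the wall. The interior of the corresponding side of $\wt W'$ is connected and misses the cycle, so it is contained in this region. That side has no large sheet.

Consequently, any two pieces of $\wt W'$ with large sheets are joined by a chain of pieces adjacent along large walls. By the third step, two such adjacent pieces have their large sheets in the same lifts of $F'$, namely those which the wall meets. So all large sheets of $\wt W'$ lie in at most two lifts, and hence at most two lifts of $F'$ bound $\wt W'$.

Thus $\pi_1(F')$ has index at most two in $\pi_1(W')$, and $W'$ is irreducible. By the finite index theorem~\cite[Theorem~10.5]{Hempel}, either $W'$ is a product $F'\times I$ with $F'$ as one end, or it is a twisted $I$-bundle with horizontal boundary $F'$. A product is impossible: in the closed case $\partial W'=F'$, and for a knot $F'$ would be a boundary parallel annulus. So $F'$ is the double of the zero section of $W'$, which is therefore essential. For a knot, it is a spanning surface because $\partial F'=\partial F$.
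\end{proof}

\textbf{Remark:} Termination is proved by compactness, so we obtain no explicit bound on $K$, and we do not know whether \textsc{Essential Non Orientable Surface} is in \NP. Theorem~\ref{T:pump} holds in non-orientable $3$-manifolds, but our proof of Theorem~\ref{T:main} uses orientability. Finally, the reductions of Section~\ref{S:pump} rely on every linear equation being carried by a band, so the proof does not allow extra linear conditions on the normal coordinates. For word equations, adding such conditions leads to an undecidable problem, as Gambhir~\cite{Gambhir} has recently shown.

\begin{thebibliography}{99}

\bibitem{AHT} I.~Agol, J.~Hass and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{BF} M.~Bestvina and M.~Feighn. Stable actions of groups on real trees. \emph{Invent. Math.} 121 (1995).

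\bibitem{BMW} B.~A. Burton, A.~de Mesmay and U.~Wagner. Finding non-orientable surfaces in $3$-manifolds. \emph{Discrete Comput. Geom.} 58 (2017). arXiv:1602.07907.

\bibitem{Dunfield} N.~M. Dunfield. A knot without a nonorientable essential spanning surface. \emph{Illinois J. Math.} 60 (2016). arXiv:1509.06653.

\bibitem{DGR} N.~M. Dunfield, S.~Garoufalidis and J.~H. Rubinstein. Counting essential surfaces in $3$-manifolds. \emph{Invent. Math.} 228 (2022). arXiv:2007.10053.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16 (1965).

\bibitem{FO} W.~Floyd and U.~Oertel. Incompressible surfaces via branched surfaces. \emph{Topology} 23 (1984).

\bibitem{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin. Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees. \emph{Israel J. Math.} 87 (1994).

\bibitem{Gambhir} S.~Gambhir. Satisfiability of word equations with length constraints is undecidable. arXiv:2612.13897 (2026).

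\bibitem{Haken} W.~Haken. Theorie der Normalfl\"achen. \emph{Acta Math.} 105 (1961).

\bibitem{Hedlund} G.~A. Hedlund. Fuchsian groups and transitive horocycles. \emph{Duke Math. J.} 2 (1936).

\bibitem{Hempel} J.~Hempel. \emph{$3$-Manifolds}. Princeton University Press, 1976.

\bibitem{IOT} K.~Ichihara, M.~Ohtouge and M.~Teragaito. Boundary slopes of non-orientable Seifert surfaces for knots. \emph{Topology Appl.} 122 (2002).

\bibitem{JO} W.~Jaco and U.~Oertel. An algorithm to decide if a $3$-manifold is a Haken manifold. \emph{Topology} 23 (1984).

\bibitem{JRS} W.~Jaco, J.~H. Rubinstein and E.~Sedgwick. Finding planar surfaces in knot- and link-manifolds. \emph{J. Knot Theory Ramifications} 18 (2009). arXiv:math/0608700.

\bibitem{JS} W.~Jaco and E.~Sedgwick. Decision problems in the space of Dehn fillings. \emph{Topology} 42 (2003). arXiv:math/9811031.

\bibitem{JT} W.~Jaco and J.~L. Tollefson. Algorithms for the complete decomposition of a closed $3$-manifold. \emph{Illinois J. Math.} 39 (1995).

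\bibitem{Johannson} K.~Johannson. \emph{Homotopy Equivalences of $3$-Manifolds with Boundaries}. Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Lackenby} M.~Lackenby. The efficient certification of knottedness and Thurston norm. \emph{Adv. Math.} 387 (2021).

\bibitem{Lee} C.~Lee. A computational approach to counting the number of components of surfaces. arXiv:2612.05005 (2026).

\bibitem{Makanin} G.~S. Makanin. The problem of solvability of equations in a free semigroup. \emph{Mat. Sbornik} 103 (1977).

\bibitem{Matveev} S.~Matveev. \emph{Algorithmic Topology and Classification of $3$-Manifolds}. Springer, 2003.

\bibitem{OR} M.~Ozawa and J.~H. Rubinstein. On the Neuwirth conjecture for knots. \emph{Comm. Anal. Geom.} 20 (2012).

\bibitem{Tollefson} J.~L. Tollefson. Isotopy classes of incompressible surfaces in irreducible $3$-manifolds. \emph{Osaka J. Math.} 32 (1995).

\end{thebibliography}

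\end{document}
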